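\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[shortlabels]{enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{remark*}{Remark}
\newenvironment{assump}[1]
{\renewcommand\theassumption{#1}\begin{assumption}}{\end{assumption}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pr}{\mathbf P}
\newcommand{\e}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathcal C}

\begin{document}
\title{Markov chains in cones without a scaling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tau$ be the exit time from a cone of a uniformly elliptic, locally irreducible Markov chain on $\Z^d$ or $\R^d$, with unbounded jumps and drift of order $1/|x|$. We assume neither convergence of the covariances nor any limit theorem. We prove that $\pr_x(\tau>n)\sim V(x)a_n$, where $V$ is harmonic for the killed chain and $1/a_n$ has the order of $V$ at distance $\sqrt n$, and that the conditioned path forgets its starting point. The moment condition is optimal. If the chain satisfies a functional limit theorem, with any continuous limit and at no specified rate, then $a_n$ is regularly varying and the conditioned chain converges to the meander of the limit.
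\end{abstract}
\maketitle

\section{Introduction, assumptions and main results}
\subsection{Introduction}

Let $X=(X(n))_{n\ge0}$ be a Markov chain in dimension $d\ge2$, let $K$ be an open cone, and put
\[
\tau:=\inf\{n\ge0\colon X(n)\notin K\}.
\]
If the base of $K$ is regular for the Dirichlet problem, the exit time of Brownian motion satisfies
\begin{equation}\label{eq:bm}
\pr_z(\tau^{bm}>t)\sim u(z)\,t^{-p/2},\qquad t\to\infty,
\end{equation}
locally uniformly in $z\in K$. Here $u$ is a positive harmonic function, homogeneous of degree $p>0$; see \cite{DeB,BS}.

Denisov and Wachtel \cite{DW15,DW24} proved the analogue of \eqref{eq:bm} for centred random walks, with a discrete harmonic function $V$ in place of $u$. Convergence to the meander is due to Duraj and Wachtel \cite{DuW}, and stable limits are treated in \cite{CDPW}. Denisov and Zhang \cite{DZ} extended the tail asymptotics to centred Markov chains whose covariance is the identity at every point. They asked how to relax this assumption, how to prove a functional limit theorem for the conditioned chain without strong coupling, and what happens when the limit is a more general diffusion. A transfer theorem for general diffusion limits had been proposed in \cite[Section~1.5]{DWint}. For chains in dimension one see \cite{DKW,DW26}.

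These works obtain $V$ by correcting the harmonic function of the limit process. So they need a limit, and a summable error of approximation. When the covariance depends on the position in an arbitrary way, there is no function to correct. The known results are then of a different kind. For bounded jumps, Varopoulos \cite{Var} and Mustapha \cite{Mu06,Mu07} obtained estimates up to constants. Bouaziz, Mustapha and Sifi \cite{BMS} and Mustapha and Sifi \cite{MS} proved boundary Harnack inequalities and uniqueness of the positive harmonic function for centred elliptic chains of finite range. Moments of $\tau$ in the presence of a drift were studied by MacPhee, Menshikov and Wade \cite{MMW}.

We show that the exact factorisation $\pr_x(\tau>n)\sim V(x)a_n$ does not depend on a scaling limit. It holds for all elliptic, locally irreducible chains with small enough drift and enough moments, including chains for which $\log a_n/\log n$ does not converge. A scaling limit, when there is one, serves only to identify $a_n$ and the limit of the conditioned path. For locally irreducible chains this answers the three questions of \cite{DZ}.

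\subsection{Assumptions and main results}

The state space $S$ is $\Z^d$ or $\R^d$, and $\nu$ is the counting or the Lebesgue measure on it. Positions of the chain and arguments of functions on $S$ always range over $S$. We write $B(x,r)$ for the open ball and
\[
\delta(x):=\operatorname{dist}(x,\R^d\setminus K),\qquad \xi:=X(1)-X(0),\qquad \mu(x):=\e_x\xi .
\]
A Borel function $f$ on $S$ is \emph{harmonic in $D$} if $\e_x|f(X(1))|<\infty$ and $\e_xf(X(1))=f(x)$ for $x\in D$. Functions on $K$ are extended by zero, and \emph{harmonic} means harmonic in $K$.

\begin{assump}{(G)}
$K\ne\R^d$ is a non-empty connected open cone with vertex $0$. There is $c_K\in(0,1)$ such that $B(w,\rho)\setminus K$ contains a ball of radius $c_K\rho$ for all $w\in\partial K$ and $\rho>0$.
\end{assump}

This covers all convex and all Lipschitz cones.

\begin{assump}{(E)}
There are constants $\lambda>0$, $\Lambda$, $b$, $R_0$ such that for all $x\in K$ and $\theta\in\R^d$,
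\[
\e_x(\theta\cdot\xi)^2\ge\lambda|\theta|^2,\qquad \e_x|\xi|^2\le\Lambda,\qquad
|\mu(x)|\le\frac b{|x|}+\frac{\eps_0}{\delta(x)}\quad\text{if }\delta(x)\ge R_0 .
\]
Moreover $\omega(t):=\sup_{x\in K}\e_x[|\xi|^2;|\xi|>t]\to0$ as $t\to\infty$.
\end{assump}

The constant $b$ is arbitrary. The constant $\eps_0=\eps_0(c_K,\lambda,\Lambda)\in(0,1)$ is fixed in Lemma~\ref{lem:boundary}. Some restriction on it is needed, since a drift $C/\delta(x)$ can keep the chain in $K$ for ever.

\begin{assump}{(I)}
(a) There are $N$ and $\kappa>0$ such that, if $\delta(x)>N$ and $\sigma$ is the exit time from $B(x,N)$, then
\[
\sum_{k<N}\pr_x(X(k)\in D,\,k<\sigma)\ge\kappa\,\nu(D)\quad\text{for all Borel }D\subset\overline{B(x,1)}.
\]
(b) For every $R$ there is $n$ with $\inf\{\pr_x(\tau\le n)\colon x\in K,\ \delta(x)\le R\}>0$.
\end{assump}

\begin{remark*}
Under (G), Assumption (I) holds for irreducible random walks on $\Z^d$, for lattice chains whose nearest-neighbour probabilities are bounded below, and for chains on $\R^d$ with a density bounded below on $B(x,1)$. Irreducibility cannot simply be dropped: a chain with steps in $2\Z^d$ may have different covariances, and so different exponents, on different cosets.
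\end{remark*}

Fix a unit vector $x_0\in K$. The role of the Brownian exponent is played by
\[
p^*:=\limsup_{t\to\infty}\ \limsup_{r\to\infty}\ \sup_{x\in B(rx_0,\,r\delta(x_0)/2)}\frac{-2\log\pr_x(\tau>tr^2)}{\log t}.
\]
This index sees only the large-scale behaviour of $X$. It is bounded in terms of $K,x_0,\lambda,\Lambda,b$ (Lemma~\ref{lem:axis}).

\begin{assump}{(M)}
For some $q\ge2$ with $q>p^*$ we have $\sup_{x\in K}\e_x[|\xi|^q;|\xi|>t]\to0$ as $t\to\infty$.
\end{assump}

Let $\widehat X_n\in C[0,1]$ be the polygonal line through the points $(k/n,X(k)/\sqrt n)$. Let $\mathcal B$ be the set of $1$-Lipschitz functions $\Phi\colon C[0,1]\to[-1,1]$. The distance $\sup_{\Phi\in\mathcal B}|P(\Phi)-Q(\Phi)|$ between laws is complete and metrises weak convergence.

\begin{theorem}\label{thm:main}
Let Assumptions (G), (E), (I) and (M) hold.
\begin{enumerate}[(i)]
\item Up to a constant factor, there is exactly one locally bounded harmonic function $V\ge0$, $V\not\equiv0$, with $V(x)=o(|x|^q)$. It is positive when $\delta(x)$ is large. The function
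\[
v(r):=1+\sup_{|x|\le r}V(x)
\]
satisfies $v(R)\le C_s(R/r)^sv(r)$ for $1\le r\le R$ and each $s>p^*$. In every subcone $\{\delta(x)\ge\theta|x|\}$ we have $V(x)\asymp v(|x|)$ as $|x|\to\infty$.
\item For all $x\in K$ and $n\ge1$, $\pr_x(\tau>n)\le Cv(|x|)/v(\sqrt n)$. There is a sequence $a_n\asymp1/v(\sqrt n)$ such that, uniformly in $|x|=o(\sqrt n)$,
\[
\pr_x(\tau>n)=a_n\bigl(V(x)+o(v(|x|))\bigr),\qquad n\to\infty.
\]
\item If $V(x)>0$ and $k$ is fixed, the law of $(X(0),\dots,X(k))$ under $\pr_x(\cdot\mid\tau>n)$ converges in total variation to its law under the Doob transform by $V$. If $V(x)>0$ and $V(y)>0$, the distance between the laws of $\widehat X_n$ under $\pr_x(\cdot\mid\tau>n)$ and $\pr_y(\cdot\mid\tau>n)$ tends to zero.
\end{enumerate}
\end{theorem}

We turn to chains that do have a limit. Let $Z$ be a process in $K$ with laws $\pr_z$, $z\in K$, and with continuous paths up to the exit time $\tau^Z=\lim_{\theta\downarrow0}\tau^Z_\theta$, where $\tau^Z_\theta:=\inf\{t\colon\delta(Z(t))\le\theta\}$. Let $x_r\in S$ and $x_r/r\to z\in K$ as $r\to\infty$. We say that $X$ is \emph{attracted to $Z$ along $(x_r)$} if for all $T,\theta>0$ the laws $\pr_{x_r}$ and $\pr_z$ can be coupled so that
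\[
\sup_{t\le T\wedge\tau^Z_\theta}\bigl|r^{-1}X(\lfloor r^2t\rfloor)-Z(t)\bigr|\to0\quad\text{in probability.}
\]
This is the usual functional limit theorem, required only away from $\partial K$. We say that $X$ is \emph{attracted to $Z$} if for each $z\in K$ this holds along at least one such family.

\begin{theorem}\label{thm:limit}
Let (G), (E), (I) and (M) hold, and let $X$ be attracted to $Z$. Then $p:=p^*$ is positive, and there are a continuous function $u>0$ on $K$, homogeneous of degree $p$, and a slowly varying function $\ell$ with the following properties.
\begin{enumerate}[(i)]
\item $\pr_z(\tau^Z>t)\sim u(z)t^{-p/2}$, and $V(x)\sim u(x)\ell(|x|)$ as $|x|\to\infty$ in every subcone $\{\delta(x)\ge\theta|x|\}$.
\item Uniformly in $|x|=o(\sqrt n)$,
\[
\pr_x(\tau>n)=\frac{V(x)+o(v(|x|))}{n^{p/2}\,\ell(\sqrt n)} .
\]
\item The law of $Z(t\,\cdot)/\sqrt t$ under $\pr_z(\cdot\mid\tau^Z>t)$ converges as $t\to\infty$ to a law $\mathcal M$ on $C[0,1]$ that does not depend on $z$. If $V(x)>0$, the law of $\widehat X_n$ under $\pr_x(\cdot\mid\tau>n)$ converges to $\mathcal M$.
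\end{enumerate}
\end{theorem}

\begin{remark*}
Suppose that attraction holds along every family. Then $p^*$ can be read off from $Z$ before (M) is checked; see \eqref{eq:pstar}. Two cases are covered by the standard diffusion approximation \cite[Chapter~11]{SV}, localised away from $\partial K$.

First, let $\mu(x)=o(1/\delta(x))$ and let the covariance tend to the identity as $\delta(x)\to\infty$, at any speed. Then $Z$ is Brownian motion, $p$ and $u$ are as in \eqref{eq:bm}, and $\mathcal M$ is the meander of Garbit \cite{Ga}. Second, let $|x|\mu(x)$ and the covariance be asymptotic, in every subcone, to continuous functions $\mathbf b$ and $\mathbf a$ of the direction $x/|x|$. Then $Z$ is the diffusion with generator $\frac12\sum\mathbf a_{ij}\partial_i\partial_j+|x|^{-1}\mathbf b\cdot\nabla$.
\end{remark*}

Since no rate is needed, random environments are covered too. A related limit theorem for random conductances in a half-space was proved in \cite{GGPV}.

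\begin{corollary}\label{cor:rwre}
Let $X$ be a nearest-neighbour walk in a stationary, ergodic, balanced and uniformly elliptic environment on $\Z^d$, and let $K$ satisfy (G). For almost every environment, Theorems~\ref{thm:main} and~\ref{thm:limit} apply, with $Z$ a non-degenerate Brownian motion.
\end{corollary}

The next result shows that the form of both theorems is optimal.

\begin{proposition}\label{prop:sharp}
Let $p\ge2$ and let $K\subset\R^2$ be the wedge $|\arg x|<\pi/(2p)$. There are centred chains on $\Z^2$ satisfying (E) and (I) of each of the following kinds.
\begin{enumerate}[(a)]
\item The steps are bounded and $\log a_n/\log n$ has no limit.
\item The steps are bounded, $X$ is attracted to Brownian motion, and $\ell$ is unbounded.
\item $X$ is attracted to Brownian motion and $|\xi|^{p^*}$ is uniformly integrable, with $p^*=p$, but there is no non-zero harmonic function $V\ge0$ of polynomial growth.
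\end{enumerate}
\end{proposition}

Our theorems do not contain those of \cite{DZ}. Under their exact covariance condition, Denisov and Zhang allow $q=p$ for $p>2$, do not assume (I), and have a constant $\ell$. Parts (b) and (c) show that $q=p$ and constant $\ell$ are out of reach of a functional limit theorem alone.

The difficulty in the proofs is that the Harnack inequalities used in \cite{Mu06,MS} can fail when jumps are unbounded. We work instead with a convex cone of functions that may have a small negative part, measured in a weighted norm. Passing from one scale to the next contracts this cone, in the spirit of Birkhoff \cite{Bi}. The idea of allowing a negative part that decays faster than the positive one comes from partial differential equations; see H\'uska \cite{Hu} and De Silva and Savin \cite{DS}.

Section~\ref{sec:prelim} collects estimates at a single scale. Section~\ref{sec:harmonic} contains the contraction argument and the construction of $V$, and Section~\ref{sec:upper} gives upper bounds. The theorems are proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}. The regularity estimate that replaces the Harnack inequality is proved in Section~\ref{sec:KS}.

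\section{Preliminary estimates}\label{sec:prelim}

In this section we use only (G), (E) and (I). Constants $c,C>0$, and the threshold implicit in the word ``large'', may depend on the chain and on parameters already fixed. They never depend on the scale or on the starting point. We write $T_D$ for the hitting time of $D$. Since $\delta(x)\le|x|$, we have $|\mu(x)|\le(b+1)/\delta(x)$ for $\delta(x)\ge R_0$.

\subsection{Estimates inside the cone}

\begin{lemma}\label{lem:barrier}
For every $M$ there is $\beta=\beta(M,\lambda,\Lambda)$ with the following property. Let $A\ge1$, let $\rho$ be large, $z\in\R^d$ and $\varphi(y)=\exp(-\beta|y-z|^2/\rho^2)$. Suppose that at all times before a stopping time $\sigma$ the chain is at points $y\in K$ with $\rho\le|y-z|\le A\rho$ and $|\mu(y)|\le M/\rho$. Then
\[
\e_x\sigma\le e^{\beta A^2}\rho^2,\qquad \e_x\varphi(X(\sigma))\ge\varphi(x).
\]
\end{lemma}

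\begin{proof}
Let $y$ be such a point and $w=(y-z)/\rho$. Then $\varphi(y+\xi)=\varphi(y)e^{-U}$ with $U=\beta(2w\cdot\xi/\rho+|\xi|^2/\rho^2)$, and $e^{-U}\ge1-U+\frac13U^2\mathbf 1\{|U|\le1\}$. Choose $t$ with $\omega(t)\le\lambda/2$. On $\{|\xi|\le t\}$ we have $\rho U=2\beta w\cdot\xi+O(1/\rho)$. Hence, for large $\rho$,
\[
\rho^2(\e_ye^{-U}-1)\ge|w|^2\bigl(\beta^2\lambda/3-\beta(2M+\Lambda)\bigr)\ge1
\]
if $\beta$ is large enough. So $\e_y\varphi(X(1))\ge\varphi(y)+e^{-\beta A^2}\rho^{-2}$. Now use optional stopping and $0\le\varphi\le1$.
\end{proof}

\begin{lemma}\label{lem:int}
Let $\rho$ be large, $\delta(z)\ge2\rho$, and let $\sigma$ be the exit time from $B(z,\rho)$.
\begin{enumerate}[(a)]
\item $\e_x\sigma\le C\rho^2$ for all $x$, and $\pr_z(\sigma\le k)\le Ck/\rho^2$ if $z\in S$.
\item For $a\in(0,1/2]$ and $x\in B(z,\rho/2)$, $\pr_x(T_{B(z,a\rho)}<\sigma\wedge C_a\rho^2)\ge c_a$.
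\item For $t>0$ and $x\in B(z,\rho/4)$, $\pr_x(\sigma>t\rho^2)\ge c_t$.
\item Let $U\subset K$ be open and connected, $F\subset U$ compact and $a>0$. For large $r$ and all $x,y\in rF$, with probability at least $c$ the chain started at $x$ hits $B(y,ar)$ before time $Cr^2$ and before leaving $rU$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $B(z,\rho)$ we have $|\mu|\le(b+1)/\rho$. The first bound in (a) is Lemma~\ref{lem:barrier} with a centre at distance $2\rho$ from $z$. The second holds because $|X-z|^2$ has drift at most $\Lambda+2(b+1)$ before $\sigma$.

For (b), apply Lemma~\ref{lem:barrier} in the annulus $a\rho\le|y-z|<\rho$. The inner ball is hit first with probability at least $e^{-\beta/(4a^2)}-e^{-\beta/a^2}$. Markov's inequality gives the time bound.

For (c), by (a) the chain stays in $B(x,\rho/4)$ for $c\rho^2$ steps with probability at least $1/2$. By (b) it then returns to $B(z,\rho/4)$ before $\sigma$ with probability at least $c$. Repeat this a bounded number of times.

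For (d), join $x$ to $y$ by a bounded number of balls of radius $cr$ in $rU$ and use (b) in each.
\end{proof}

We refer to (d) as \emph{steering}. The sets $U$ will be of the form $K\cap B(0,R)$, which are connected. The following lemma is proved in Section~\ref{sec:KS}.

\begin{lemma}\label{lem:KS}
There are $L_d\ge2$, depending only on $d$, and $c>0$ such that the following holds for large $\rho$ and $\delta(z)\ge2L_d\rho$. If $f_1,f_2\colon S\to[0,\infty)$ are harmonic in $B(z,L_d\rho)$ and $f_1+f_2\ge1$ on $B(z,\rho)$, then one of the two functions is at least $c$ on all of $B(z,\rho)$.
\end{lemma}

\begin{corollary}\label{cor:osc}
For every $\eta>0$ there is $a>0$ with the following property. If $\rho$ is large, $\delta(z)\ge2\rho$, and $f\colon S\to[0,1]$ is harmonic in $B(z,\rho)$, then the oscillation of $f$ on $B(z,a\rho)$ is at most $\eta$.
\end{corollary}

\begin{proof}
Write $O(r)$ for the oscillation on $B(z,r)$. For $2L_dr\le\rho$, let $m$ and $M$ be the infimum and supremum of $f$ on $B(z,2L_dr)$, and let $\sigma$ be the exit time from $B(z,L_dr)$. Put $f_1(x)=\e_x(f(X(\sigma))-m)^+$ and $f_2(x)=\e_x(M-f(X(\sigma)))^+$. By Lemma~\ref{lem:int}(a), the probability that $X(\sigma)\notin B(z,2L_dr)$ is at most $C\omega(r)$. So on $B(z,r)$ these functions differ from $f-m$ and $M-f$ by at most $C\omega(r)$, and $f_1+f_2\ge M-m$. Lemma~\ref{lem:KS} gives $O(r)\le(1-c)O(2L_dr)+C\omega(r)$. Iterate a fixed number of times.
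\end{proof}

\subsection{Estimates near the boundary}

\begin{lemma}\label{lem:boundary}
One can choose $\eps_0=\eps_0(c_K,\lambda,\Lambda)$ so that the following holds. For every $\eps>0$ there is $L$ such that, for all $x\in K$ and $\rho\ge1+\delta(x)$,
\[
\pr_x\Bigl(\tau\le L\rho^2,\ \max_{k<\tau}|X(k)-x|\le L\rho\Bigr)\ge1-\eps .
\]
\end{lemma}

\begin{proof}
Denote this event by $E(L)$.

\emph{Step 1: a contraction near the boundary.} Take $\beta$ from Lemma~\ref{lem:barrier} with $M=1$, and put $c_1=e^{-4\beta/c_K^2}-e^{-16\beta/c_K^2}$. Choose $\gamma\in(0,1]$ with $(1-c_1)8^\gamma\le1-c_1/2$. Define $\theta$ by $\theta^\gamma=c_1/4$ and set $\eps_0=\theta/2$. For a large $R_1$ let
\[
\mathcal L=\{y\colon R_1<\delta(y)\le|y|/(2b+6)\}.
\]
Let $x\in\mathcal L$ and $\rho=\delta(x)$. By (G) there is a ball $B(z,c_K\rho)$ disjoint from $K$ with $|x-z|\le2\rho$. Let $\sigma$ be the first time when $\delta(X)\le\theta\rho$ or $|X-z|\ge4\rho$. Before $\sigma$ we have $|X|\ge2b\rho$, and so $|\mu(X)|\le1/\rho$. Lemma~\ref{lem:barrier}, with radius $c_K\rho$, gives
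\[
\e_x\sigma\le C\rho^2,\qquad \pr_x(|X(\sigma)-z|\ge4\rho)\le1-c_1 .
\]
The length $J$ of the last jump satisfies $\e_x[J;J>\rho]\le C\omega(\rho)\rho$, and $\delta(X(\sigma))\le7\rho+J$. Hence, if $R_1$ is large,
\[
\e_x\delta(X(\sigma))^\gamma\le\rho^\gamma\bigl(\theta^\gamma+(1-c_1)8^\gamma+C\omega(\rho)\bigr)\le(1-c_1/8)\rho^\gamma .
\]
Also $\e_x\max_{k\le\sigma}|X(k)-x|\le C\rho$.

Repeat this move until it ends outside $\mathcal L$. Let $T$ be the total time and $D$ the maximal distance from $x$. Summing a geometric series and using the subadditivity of $t\mapsto t^\gamma$, we get $\e_xT^{\gamma/2}+\e_xD^\gamma\le C\rho^\gamma$. So $T\le C_1\rho^2$ and $D\le C_1\rho$ with probability at least $1/2$. If $|x|\ge C_2\rho$ with $C_2$ large, then on this event $\delta(X(T))\le|X(T)|/(2b+6)$. Since $X(T)\notin\mathcal L$, this forces $\delta(X(T))\le R_1$.

\emph{Step 2: $\pr_x(E(L_1))\ge c$ for some $L_1$.} We may take $\rho=1+\delta(x)$. For bounded $\delta(x)$ the claim follows from (I)(b), with Chebyshev's inequality for the finitely many jumps involved. By Step 1 it then holds whenever $|x|\ge C_2\delta(x)$. In the remaining case $\delta(x)$ is large and comparable to $|x|$. As $d\ge2$, the boundary $\partial K$ contains a ray. So we can steer the chain into a ball in $K\cap B(0,2|x|)$ on which $|y|\ge C_2\delta(y)$.

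\emph{Step 3: iteration.} Let $g(L)=\sup_{x,\rho}\pr_x(E(L)^c)$. Stop the chain at $\tau$, at time $\lfloor L_1\rho^2\rfloor$, or when $|X-x|>L_1\rho$, whichever comes first. It is then still in $K$ with probability at most $1-c$. It has made a jump longer than $H\rho$ with probability at most $L_1\Lambda/H^2$. Otherwise restart it with $(1+L_1+H)\rho$ in place of $\rho$. This gives
\[
g\bigl((L+1)(1+L_1+H)^2\bigr)\le(1-c)g(L)+L_1\Lambda/H^2 .
\]
Let $L\to\infty$ and then $H\to\infty$ to obtain $g(\infty)=0$.
\end{proof}

Put $K_r:=K\cap B(0,2r)$ and let $\sigma_r$ be the exit time from $K_r$. Lemma~\ref{lem:boundary} with $\eps=1/2$ and the Markov property give, for $r\ge1$ and $x\in K_r$,
\begin{equation}\label{eq:sigma}
\pr_x(\sigma_r>k)\le2e^{-ck/r^2},\qquad \e_x\sigma_r\le Cr^2,\qquad \pr_x(|X(\sigma_r)|\ge3r)\le C\omega(r/2).
\end{equation}

Next we control the exit time and the path on short time intervals. Let
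\[
\Omega_n(h):=n^{-1/2}\max\{|X(j)-X(k)|\colon j,k<\tau,\ j,k\le2n,\ |j-k|\le hn\}.
\]

\begin{lemma}\label{lem:time}
For every $\eta>0$,
\[
\lim_{h\downarrow0}\limsup_{n\to\infty}\ \sup_{y\in K}\bigl[\pr_y(|\tau-n|\le hn)+\pr_y(\Omega_n(h)>\eta)\bigr]=0.
\]
\end{lemma}

\begin{proof}
For fixed $\theta>0$, the probability of a jump longer than $\theta\sqrt n$ among the first $\tau\wedge2n$ jumps is at most $2\omega(\theta\sqrt n)/\theta^2\to0$. We may therefore discard such jumps.

\emph{The first term.} By Lemma~\ref{lem:boundary} there is $\vartheta>0$ such that $\pr_y(\tau\le t/4)\ge1/2$ whenever $t$ is large and $\delta(y)\le\vartheta\sqrt t$. Put
\[
D(k)=\max\bigl\{\delta(X(k)),\ \vartheta\sqrt{(n-k)^+}\bigr\}.
\]
Fix an integer $I$ and let $h=4^{-I}$ and $\rho_i=2^{-i}\vartheta\sqrt n$. Let $t_i$ be the first time when $D\le\rho_i$, let $T=\tau\wedge\lfloor n+hn\rfloor$, and let
\[
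G_i=\{t_i\le T,\ D(t_j)\ge3\rho_j/4\text{ for all }1\le j\le i\},\qquad 1\le i\le I.
\]
If $|\tau-n|\le hn$, then $D(\tau)\le\rho_I$. If moreover no jump exceeds $\rho_I/4$ and $n$ is large, then $G_I$ occurs. So it suffices to show $\pr_y(G_{i+1})\le(1-c)\pr_y(G_i)$ with $c$ independent of $I$. We condition on the past at $k=t_i$, on the event $G_i$.

Suppose $D(k)=\vartheta\sqrt{(n-k)^+}$. With probability at least $1/2$ we have $\tau\le k+(n-k)/4$. Then $D\ge\frac{\sqrt3}2\cdot\frac34\rho_i>\rho_{i+1}$ on $[k,\tau]$, so $t_{i+1}>T$.

Otherwise $\delta(X(k))\ge3\rho_i/4$ and $n+hn-k\le2\rho_i^2/\vartheta^2$. By Lemma~\ref{lem:int}(c), with probability at least $c$ the chain stays in $B(X(k),\rho_i/4)$ up to time $n+hn$. Again $t_{i+1}>T$.

\emph{The second term.} Fix $\eps>0$ and let $T$ be the first time when $\delta(X)\le2\theta\sqrt n$. By Lemma~\ref{lem:boundary} we can choose $\theta\le\eta/16$ so that, with probability at least $1-\eps$, the chain stays within $\eta\sqrt n/4$ of $X(T)$ during $[T,\tau)$.

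Let $t_0=0$, and let $t_{i+1}$ be the first time after $t_i$ when $|X-X(t_i)|\ge\theta\sqrt n$. Consider the indices with $t_i<T\wedge2n$. By Lemma~\ref{lem:int}(a), given the past, $t_{i+1}-t_i$ exceeds $c\theta^2n$ with probability at least $1/2$, and it is at most $hn$ with probability at most $Ch/\theta^2$. So the expected number of these indices is at most $C/\theta^2$. With probability at least $1-Ch/\theta^4$ all their gaps exceed $hn$. In that case, and without long jumps, the chain moves by at most $4\theta\sqrt n$ during any $hn$ steps in $[0,T\wedge2n]$. Thus the upper limit of $\sup_y\pr_y(\Omega_n(h)>\eta)$ is at most $\eps+Ch/\theta^4$.
\end{proof}

\subsection{Moving along the axis}

Define the reference balls
\[
B_r:=B\bigl(rx_0,\ r\delta(x_0)/(4L_d)\bigr).
\]
Lemma~\ref{lem:KS} applies on $B_r$ to non-negative functions that are harmonic in $K_r$.

\begin{lemma}\label{lem:axis}
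The index $p^*$ is bounded in terms of $K,x_0,\lambda,\Lambda,b$. For every $s>p^*$ there is $A\ge2$ such that, for large $r$,
\[
\pr_x(T_{B_{Ar}}<\sigma_{Ar})\ge8A^{-s},\qquad x\in B_r .
\]
\end{lemma}

\begin{proof}
By steering, for large $r$ the chain goes from $B_r$ to $B_{2r}$ before $\sigma_{2r}$ with probability at least $c_0=c_0(K,x_0,\lambda,\Lambda,b)$. Together with Lemma~\ref{lem:int}(c), this shows that from $B(rx_0,r\delta(x_0)/2)$ the chain survives for time $4^Jr^2$ with probability at least $cc_0^J$. So $p^*\le\log_2(1/c_0)$.

Let $x\in B_r$, $A=2^J$, $r_j=2^jr$ and $\pi=\pr_x(T_{B_{Ar}}<\sigma_{Ar})$. By Lemma~\ref{lem:boundary} there is $\theta$ such that $\pr_y(\sigma_{r_{j+1}}<\tau)\le c_0/2$ if $|y|<3r_j$ and $\delta(y)<\theta r_j$. Put
\[
u_j=\pr_x(\sigma_{r_j}<\tau),\qquad g_j=\pr_x\bigl(|X(\sigma_{r_j})|<3r_j,\ \delta(X(\sigma_{r_j}))\ge\theta r_j\bigr).
\]
By \eqref{eq:sigma}, $u_{j+1}\le g_j+(c_0/2)u_j+o(1)$ as $r\to\infty$. Steering to $B_{r_{j+1}}$ and then along the axis gives $\pi\ge cg_jc_0^{J-1-j}$ for $j<J$. Also $\pi\ge c_0^J$. Hence
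\[
u_J\le\sum_{j<J}(c_0/2)^{J-1-j}g_j+(c_0/2)^J+o(1)\le C\pi+o(1),
\]
with $C$ independent of $J$. Take $p^*<s'<s''<s$ and $t=A^{2s''/s'}$. For large $A$ and then large $r$, the definition of $p^*$ and \eqref{eq:sigma} give
\[
A^{-s''}\le\pr_x(\tau>tr^2)\le u_J+2e^{-ct/A^2}.
\]
Since $t/A^2$ is a positive power of $A$, the claim follows for large $A$.
\end{proof}

\section{Construction of the harmonic function}\label{sec:harmonic}
\subsection{A cone of almost positive functions}

From now on (M) holds. Fix $s\in(p^*,q]$ and take $A$ from Lemma~\ref{lem:axis}. Put
\[
w_r(x)=(1\vee|x|/r)^s,\qquad \|f\|_r=\sup_{x\in K}\frac{|f(x)|}{w_r(x)},\qquad m_r(f)=\inf_{B_r}f .
\]
Note that $\|f\|_r\le\|f\|_{tr}\le t^s\|f\|_r$ for $t\ge1$, and that $|f|\le2^s\|f\|_r$ on $B_r$. A function $f$ on $K$ is called \emph{$r$-harmonic} if $\|f\|_r<\infty$ and $f$ is harmonic in $K_r$.

If $|X(\sigma_r)|\ge3r$, the last jump has length at least $|X(\sigma_r)|/3$. So \eqref{eq:sigma} and (M) give, uniformly in $x\in K_r$,
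\begin{equation}\label{eq:over}
\e_x[w_r(X(\sigma_r));|X(\sigma_r)|\ge3r]\le Cr^{2-q}\sup_{y\in K}\e_y[|\xi|^q;|\xi|\ge r]\to0 .
\end{equation}
Hence $\e_xw_r(X(\sigma))\le C_0$ for $r\ge1$, $x\in K_r$ and every stopping time $\sigma\le\sigma_r$. Moreover $f(x)=\e_xf(X(\sigma))$ for $r$-harmonic $f$. In particular, if $m_r(f)\ge0$, then
\begin{equation}\label{eq:lower}
f(x)\ge\pr_x(T_{B_r}<\sigma_r)\,m_r(f)-C_0\|f^-\|_r,\qquad x\in K_r.
\end{equation}

By Lemma~\ref{lem:boundary} and \eqref{eq:over}, we can fix $\theta>0$ so that for large $r$,
\begin{equation}\label{eq:strip}
\e_x[w_r(X(\sigma_r));\sigma_r<\tau]\le A^{-s}\qquad\text{if }|x|\le r,\ \delta(x)<\theta r .
\end{equation}
On the remaining set $I_r=\{|x|\le r,\ \delta(x)\ge\theta r\}$, steering gives $\pr_x(T_{B_r}<\sigma_r)\ge c_\theta$. Define
\[
\eps_1=\frac{\min(c_\theta,4A^{-s})}{C_0},\qquad
\CC_r=\{f\text{ $r$-harmonic}\colon\|f^-\|_r\le\eps_1m_r(f)\}.
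\]
The set $\CC_r$ is a convex cone, and it contains all non-negative $r$-harmonic functions. Below, $r_0$ is a sufficiently large constant.

\begin{lemma}\label{lem:step}
Let $r\ge r_0$. If $f\in\CC_r$, then
\begin{equation}\label{eq:inv}
m_{r/A}(f)\ge4A^{-s}m_r(f),\qquad \|f^-\|_{r/A}\le\tfrac14\eps_1m_{r/A}(f).
\end{equation}
If $g\ge0$ is $r$-harmonic, then
\begin{equation}\label{eq:carl}
\|g\|_{r/A}\le A^{-s}\|g\|_r+C_1m_r(g).
\end{equation}
\end{lemma}

\begin{proof}
The first inequality in \eqref{eq:inv} follows from \eqref{eq:lower} and Lemma~\ref{lem:axis}. For the second, consider three regions. On $I_r$ we have $f\ge0$ by \eqref{eq:lower}. At the other points with $|x|\le r$, we have $f^-\le A^{-s}\|f^-\|_r$ by \eqref{eq:strip}. For $|x|>r$ we have $w_r=A^{-s}w_{r/A}$. Therefore
\[
\|f^-\|_{r/A}\le A^{-s}\|f^-\|_r\le A^{-s}\eps_1m_r(f)\le\tfrac14\eps_1m_{r/A}(f).
\]

The last two regions are treated in the same way for $g$, so it remains to bound $g$ on $I_r$. The function $y\mapsto\e_y[g(X(\sigma_r));|X(\sigma_r)|<3r]$ is harmonic in $K_r$ and bounded by $3^s\|g\|_r$. By \eqref{eq:over} it differs from $g$ on $K_r$ by $o(1)\|g\|_r$. So by Corollary~\ref{cor:osc}, for any $\eta,\theta'>0$ there is $a>0$ such that for large $r$,
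\begin{equation}\label{eq:equi}
|g(y)-g(x)|\le\eta\|g\|_r\qquad\text{if }|x|\le r,\ \delta(x)\ge\theta'r,\ |y-x|<ar .
\end{equation}
Take $\eta=A^{-s}$, $\theta'=\theta$ and $x\in I_r$. Steering from $B_r$ to $B(x,ar)$ gives $m_r(g)\ge c\,(g(x)-A^{-s}\|g\|_r)$. This proves \eqref{eq:carl}.
\end{proof}

\begin{proposition}\label{prop:compare}
Let $R\ge r_0$, and let $g\ge0$ be $R$-harmonic with $0<\|g\|_R\le\Gamma m_R(g)$. There are $\alpha,c,C>0$, independent of $R$ and $g$ for given $\Gamma$, such that the following holds. For every $R$-harmonic $f$ there is a number $c_f$ such that, for all $r=RA^{-j}\ge r_0$ with $j\ge0$,
\[
\|g\|_r\le Cm_r(g),\qquad
\|f-c_fg\|_r\le C\Bigl(\frac rR\Bigr)^{\alpha}\|f\|_R\,\frac{m_r(g)}{m_R(g)} .
\]
Moreover $|c_f|\le C\|f\|_R/m_R(g)$, and $c_f\ge c\,m_R(f)/m_R(g)$ if $f\ge0$.
\end{proposition}

\begin{proof}
Normalise $m_R(g)=1$. By Lemma~\ref{lem:step}, the ratio $\Gamma_r=\|g\|_r/m_r(g)$ satisfies $\Gamma_{r/A}\le(\Gamma_r+C_1A^s)/4$. This gives the first bound.

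We construct nested intervals $[t_r^-,t_r^+]$ such that
\begin{equation}\label{eq:interval}
f_1:=f-t_r^-g\in\CC_r,\qquad f_2:=t_r^+g-f\in\CC_r .
\end{equation}
At $r=R$ we can take $t_R^\pm=\pm(2^s+1/\eps_1)\|f\|_R$. If $f\ge0$, we take instead $t_R^-=m_R(f)/(\Gamma(2^s+1/\eps_1))$.

Suppose \eqref{eq:interval} holds, and let $l=t_r^+-t_r^-$. The functions $\tilde f_i(x)=\e_xf_i^+(X(\sigma_r))$ are non-negative and harmonic in $K_r$, and there
\[
f_i\le\tilde f_i\le f_i+C_0\eps_1m_r(f_i).
\]
On $B_r$ we have $\tilde f_1+\tilde f_2\ge l\,m_r(g)$. By Lemma~\ref{lem:KS}, $m_r(f_i)\ge c\,l\,m_r(g)$ for at least one $i$. Since $\|g\|_{r/A}\le\|g\|_r\le Cm_r(g)$, inequality \eqref{eq:inv} yields $m_{r/A}(f_i)\ge c\,l\,\|g\|_{r/A}$. Hence, for a small constant $c_2\in(0,1)$,
\[
m_{r/A}(f_i-c_2lg)\ge\tfrac12m_{r/A}(f_i),\qquad
\|(f_i-c_2lg)^-\|_{r/A}\le\tfrac12\eps_1m_{r/A}(f_i).
\]
So $f_i-c_2lg\in\CC_{r/A}$. The other function lies in $\CC_{r/A}$ by \eqref{eq:inv}. Thus we can move one endpoint inwards by $c_2l$. It follows that $l\le C(r/R)^\alpha\|f\|_R$, where $A^{-\alpha}=1-c_2$.

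Let $c_f$ be a point of all the intervals. Since $m_r(f_1)+m_r(f_2)\le l\,m_r(g)$ and both terms are non-negative, $\|f_i^-\|_r\le\eps_1l\,m_r(g)$. Now $-f_1^--lg\le f-c_fg\le f_2^-+lg$, which gives the second bound.
\end{proof}

\subsection{The harmonic function}

The function $h_R(x)=\pr_x(\sigma_R<\tau)$ is $R$-harmonic with $\|h_R\|_R\le1$. Steering from $B_R$ to $B_{3R}$ gives $m_R(h_R)\ge c$. Let $R_j=r_0A^j$ for $j\ge1$, and put $g_j=h_{R_j}/m_{r_0}(h_{R_j})$. By Proposition~\ref{prop:compare},
\begin{equation}\label{eq:gj}
\|g_k\|_{r}\le Cm_{r}(g_k),\qquad r=r_0,R_1,\dots,R_k .
\end{equation}
For $k>j$, apply the proposition again with $R=R_j$, $g=g_k$ and $f=h_{R_j}$. Since $c_f\ge c/m_R(g_k)$ and $m_{r_0}(g_k)=1$, we get
\[
\|h_{R_j}/c_f-g_k\|_{r_0}\le CA^{-j\alpha}.
\]
Taking infima over $B_{r_0}$ gives $m_{r_0}(h_{R_j})/c_f=1+O(A^{-j\alpha})$. Therefore $\|g_j-g_k\|_{r_0}\le CA^{-j\alpha}$, and $g_j$ converges in this norm to a function $V\ge0$ with $m_{r_0}(V)=1$. Since $\e_xw_{r_0}(X(1))<\infty$, the limit $V$ is harmonic.

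The function $V$ inherits \eqref{eq:gj}. By steering, $m_r(V)\ge cm_{r'}(V)$ for $r_0\le r'\le r\le Ar'$. Also $m_{r/2}(V)\le v(r)\le1+\|V\|_r$. Together with \eqref{eq:inv}, these bounds give
\begin{equation}\label{eq:v}
v(r)\asymp\|V\|_r\asymp m_r(V)\quad(r\ge r_0),\qquad
\frac{v(R)}{v(r)}\le C\Bigl(\frac Rr\Bigr)^{s_1}\quad(1\le r\le R),
\end{equation}
where $A^{s_1}=A^s/4$, so that $s_1<s$. In the other direction, by Lemma~\ref{lem:boundary} and \eqref{eq:over} there is $\theta'$ with $\sup_{|x|\le\theta'r}V(x)\le\frac14\sup_{|x|\le r}V(x)$ for large $r$. So $v$ grows at least like a positive power of $r$.

For a function $F$ on $K$ with $\|F\|_R<\infty$, put
\[
H_RF(x)=\e_x[F(X(\sigma_R));\sigma_R<\tau].
\]
This function is $R$-harmonic and $\|H_RF\|_R\le C\|F\|_R$. Apply Proposition~\ref{prop:compare} with $g=V$, at the smallest admissible scale $r\ge|x|$. We obtain the estimate on which the rest of the paper is based.

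\begin{corollary}\label{cor:key}
Let $R\ge r_0$ and $\|F\|_R<\infty$. There is a number $c_F$ with $|c_F|\le C\|F\|_R$ such that, for $|x|\le R$,
\[
\Bigl|H_RF(x)-c_F\frac{V(x)}{v(R)}\Bigr|\le C\|F\|_R\Bigl(\frac{1+|x|}R\Bigr)^\alpha\frac{v(|x|)}{v(R)} .
\]
If $F\ge0$, then $c_F\ge c\,m_R(H_RF)$.
\end{corollary}

\section{Upper bounds for $\pr_x(\tau>n)$}\label{sec:upper}

Corollary~\ref{cor:key} implies
\begin{equation}\label{eq:HR}
|H_RF(x)|\le C\|F\|_R\frac{v(|x|)}{v(R)}\quad(|x|\le R),\qquad
\pr_x(\sigma_R<\tau)\le C\frac{v(|x|)}{v(R)} .
\end{equation}
The second bound holds for all $x\in K$ and $R\ge1$, being trivial for $|x|>R$ or $R<r_0$. Write
\[
\pi_n(x):=v(|x|)/v(\sqrt n).
\]

\begin{lemma}\label{lem:upper}
For $x\in K$, $R\ge1$ and $k\ge R^2$,
\[
\pr_x(\sigma_R>k)\le Ce^{-ck/R^2}\frac{v(|x|)}{v(R)} .
\]
Consequently $\pr_x(\tau>n)\le C\pi_n(x)$.
\end{lemma}

\begin{proof}
Let $\rho_i=2^{-i}R$ for $0\le i\le I$, where $1\le\rho_I<2$. Write $\sigma_R$ as the sum of the terms $\sigma_{\rho_i}-\sigma_{\rho_{i+1}}$, $i<I$, and the term $\sigma_{\rho_I}$. If $\sigma_R>k$, then for some $i$ the $i$th term exceeds $2^{-i-1}k$. For $i<I$ this requires $\sigma_{\rho_{i+1}}<\tau$. By \eqref{eq:HR}, \eqref{eq:v} and \eqref{eq:sigma}, the probability of the $i$th event is at most
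\[
C\,\frac{v(|x|)}{v(R)}\,2^{is}\exp(-c2^ik/R^2).
\]
This also holds for $i=I$, since $v(\rho_I)\le C$. Sum over $i$. For the last claim take $R=\sqrt n$ and use $\{\tau>n\}\subset\{\sigma_R<\tau\}\cup\{\sigma_R>n\}$.
\end{proof}

Lemma~\ref{lem:time} remains true at the level of the rare event $\{\tau>n\}$.

\begin{lemma}\label{lem:reltime}
For every $\eps\in(0,1)$ there are $\zeta,h\in(0,1)$ such that, for large $n$ and $|x|\le\zeta\sqrt n$,
\[
\pr_x\bigl(\tau>n,\ \{\tau\le n+hn\}\cup\{\Omega_n(h)>\eps\}\bigr)\le\eps\,\pi_n(x).
\]
\end{lemma}

\begin{proof}
Let $\zeta<\eps/8$, $R=\zeta\sqrt n$ and $\sigma=\sigma_R$. By \eqref{eq:v}, $1/v(R)\le C\zeta^{-s_1}/v(\sqrt n)$. Lemma~\ref{lem:upper} and \eqref{eq:HR} give
\begin{align*}
\pr_x(\sigma>n/2)&\le C\zeta^{-s_1}e^{-c/\zeta^2}\pi_n(x),\\
\pr_x(\sigma<\tau,\ |X(\sigma)|>\eps\sqrt n/4)&\le C(4\zeta/\eps)^s\zeta^{-s_1}\pi_n(x).
\end{align*}
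As $s_1<s$, we can fix $\zeta$ so that both bounds are at most $\eps\pi_n(x)/3$.

Outside these two events, the event in the lemma implies $\sigma<\tau$ and one of two things for the chain restarted at $\sigma$. Either its exit time is within $hn$ of $n-\sigma\in[n/2,n]$, or its modulus $\Omega_n(h)$ exceeds $\eps/2$. Since $\pr_x(\sigma<\tau)\le C\zeta^{-s_1}\pi_n(x)$, Lemma~\ref{lem:time} bounds this contribution by $\eps\pi_n(x)/3$ for small $h$ and large $n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof1}

Fix $x_*$ with $V(x_*)>0$. For $\Phi\in\mathcal B$ put
\[
W_n^\Phi(x)=\e_x[\Phi(\widehat X_n);\tau>n],\qquad a_n^\Phi=\frac{W_n^\Phi(x_*)}{V(x_*)},\qquad a_n=\frac{\pr_{x_*}(\tau>n)}{V(x_*)}.
\]

\begin{proposition}\label{prop:main}
We have $a_n\asymp1/v(\sqrt n)$ and
\[
\lim_{\zeta\downarrow0}\ \limsup_{n\to\infty}\ \sup_{\Phi\in\mathcal B}\ \sup_{|x|\le\zeta\sqrt n}\frac{|W_n^\Phi(x)-a_n^\Phi V(x)|}{\pi_n(x)}=0 .
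\]
\end{proposition}

\begin{proof}
The upper bound for $a_n$ is in Lemma~\ref{lem:upper}. For the lower bound let $R=\sqrt n$ and $F(y)=\pr_y(\tau>n)$. Then
\[
\pr_x(\tau>n)\ge\pr_x(\tau>\sigma_R+n)=H_RF(x).
\]
Steering to $B_{3R}$ and Lemma~\ref{lem:int}(c) give $m_R(H_RF)\ge c$. By Corollary~\ref{cor:key}, $H_RF(x_*)\ge(cV(x_*)-o(1))/v(R)$.

Now fix $\eps$ and take $h$ from Lemma~\ref{lem:reltime}. Let $R=\eta\sqrt n$ and $\sigma=\sigma_R$. By Lemma~\ref{lem:upper} we can choose $\eta$ so small that $\pr_x(\sigma>hn)\le\eps\pi_n(x)$ and that Lemma~\ref{lem:reltime} applies for $|x|\le R$. Write $W=W_n^\Phi$. By the strong Markov property,
\[
H_RW(x)=\e_x[\Phi(\widehat X_n');\tau>\sigma+n],
\]
where $\widehat X_n'$ is built from the shifted chain $X(\sigma+\cdot)$. If $\sigma\le hn$ and $\tau>n+hn$, then $\|\widehat X_n'-\widehat X_n\|_\infty\le\Omega_n(h)$. Therefore, for $|x|\le R$ and large $n$,
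\[
|W(x)-H_RW(x)|\le2\eps\pi_n(x)+2\eps\pi_n(x)+\eps\pr_x(\tau>n)\le C\eps\pi_n(x).
\]
Lemma~\ref{lem:upper} and \eqref{eq:v} give $\|W\|_R\le Cv(R)/v(\sqrt n)$. So Corollary~\ref{cor:key} provides a number $a'$, independent of $x$, with
\[
|W(x)-a'V(x)|\le C\Bigl(\eps+\Bigl(\frac{1+|x|}{\eta\sqrt n}\Bigr)^\alpha\Bigr)\pi_n(x),\qquad|x|\le R.
\]
At $x=x_*$ this shows $|a'-a_n^\Phi|\le C(\eps+o(1))/v(\sqrt n)$. So we may replace $a'$ by $a_n^\Phi$. Let $n\to\infty$, then $\zeta\to0$, and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) By \eqref{eq:v}, $V(x)=o(|x|^q)$. For uniqueness take $s=q$, and let $U$ be any function with the stated properties. Iterating \eqref{eq:carl} and using \eqref{eq:inv}, we get
\[
\|U\|_r\le A^{-sk}\|U\|_{A^kr}+C_1A^s\sum_{i=1}^k4^{-i}m_r(U),\qquad r\ge r_0.
\]
The first term tends to zero as $k\to\infty$, because $U(x)=o(|x|^s)$. Hence $0<\|U\|_r\le Cm_r(U)$. Proposition~\ref{prop:compare} with $f=U$, $g=V$ and $R=R_j$ gives $\|U/c_f-V\|_{r_0}\le CA^{-j\alpha}$. So $U$ is a multiple of $V$. In particular $V$ does not depend on $s$, up to a factor, and \eqref{eq:v} gives the growth bound for every $s>p^*$.

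In a subcone, steering gives $V(x)\ge c\,m_{|x|}(V)\ge c\,v(|x|)$ for large $|x|$. If $\delta(x)$ is large, repeated use of Lemma~\ref{lem:int}(b) takes the chain arbitrarily far along the ray through $x$ with positive probability. Hence $V(x)>0$.

(ii) This is Lemma~\ref{lem:upper} together with Proposition~\ref{prop:main} for $\Phi\equiv1$.

(iii) Lemma~\ref{lem:reltime} at $x_*$ gives $a_{n-k}/a_n\to1$. The conditional law of the first $k$ steps has density $\pr_{X(k)}(\tau>n-k)/\pr_x(\tau>n)$ with respect to the law of the killed chain. This density converges pointwise to $V(X(k))/V(x)$, which has integral one. Scheff\'e's lemma gives the first claim. For the second, Proposition~\ref{prop:main} shows that
\begin{equation}\label{eq:forget}
\sup_{\Phi\in\mathcal B}\bigl|\e_x[\Phi(\widehat X_n)\mid\tau>n]-a_n^\Phi/a_n\bigr|
\end{equation}
tends to zero. More generally, for fixed $c>0$ it is uniformly small over all $x$ with $V(x)\ge c\,v(|x|)$ and $|x|\le\zeta\sqrt n$, when $\zeta$ is small and $n$ is large.
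\end{proof}

\section{Proof of Theorem~\ref{thm:limit} and examples}\label{sec:proof2}

\begin{lemma}\label{lem:conv}
Assume (G), (E) and (I), and let $X$ be attracted to $Z$ along $(x_r)$, where $x_r/r\to z$. For $t>0$, $\Phi\in\mathcal B$ and $n=\lfloor tr^2\rfloor$,
\[
\e_{x_r}[\Phi(\widehat X_n);\tau>n]\to\e_z[\Phi(Z(t\,\cdot)/\sqrt t);\tau^Z>t].
\]
\end{lemma}

\begin{proof}
Use the coupling with parameters $t$ and $\theta$, and ignore events of probability $o(1)$. On $\{\tau_\theta^Z>t\}$ we have $\tau>n$, and the two paths are close. On the complement, $\delta(X(k))\le2\theta r$ for some $k\le n$. Given $\eps$, choose $h$ by Lemma~\ref{lem:time} so that $\pr_{x_r}(n<\tau\le n+hn)\le\eps$ for large $r$. For small $\theta$, Lemma~\ref{lem:boundary} shows that the chain survives for more than $hn$ steps after the first such $k$ with probability at most $\eps$. So the complement contributes at most $2\eps$. Finally, $\{\tau^Z_\theta>t\}$ increases to $\{\tau^Z>t\}$ as $\theta\downarrow0$.
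\end{proof}

If attraction holds along every family, this lemma and compactness give the implication
\begin{equation}\label{eq:pstar}
\pr_z(\tau^Z>t)=t^{-p/2+o(1)}\text{ locally uniformly in }z\quad\Longrightarrow\quad p^*=p .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
For each $z\in K$ choose a family $x_r(z)$ along which attraction holds, and put $\phi(z,t)=\pr_z(\tau^Z>t)$. Write $o_t(1)$ for a quantity whose upper limit in absolute value, as $r\to\infty$, tends to zero as $t\to\infty$. We have $V(x_r(z))\asymp v(r)$ and $a_{\lfloor tr^2\rfloor}v(r)\ge ct^{-s/2}$. So Proposition~\ref{prop:main} and Lemma~\ref{lem:conv} show that $\phi(z,t)>0$ and
\begin{equation}\label{eq:match}
a_{\lfloor tr^2\rfloor}V(x_r(z))=\phi(z,t)(1+o_t(1)).
\end{equation}
Dividing by the same relation for $x_0$ gives
\[
\frac{V(x_r(z))}{V(x_r(x_0))}=\frac{\phi(z,t)}{\phi(x_0,t)}(1+o_t(1)).
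\]
The left side does not depend on $t$, and the ratio on the right does not depend on $r$. Hence both converge, to the same limit $u_0(z)\in(0,\infty)$.

Let $\tilde v(r)$ be the value of $V$ at a point of $S$ nearest to $rx_0$, chosen measurably. By \eqref{eq:equi} and \eqref{eq:v}, $V(y_r)/\tilde v(r)\to u_0(z)$ for \emph{every} family with $y_r/r\to z$. So this convergence is locally uniform, and $u_0$ is continuous. In particular $\tilde v(tr)/\tilde v(r)\to u_0(tx_0)$ for all $t>0$. Therefore $\tilde v(r)=r^p\ell_0(r)$ for some $p$ and some slowly varying $\ell_0$, and $u_0$ is homogeneous of degree $p$. Since $\tilde v\asymp v$, we have $p>0$.

By Proposition~\ref{prop:main}, for large $t$ and then large $r$ we have $\pr_x(\tau>tr^2)\asymp v(r)/v(\sqrt tr)\asymp t^{-p/2}$ on $B(rx_0,r\delta(x_0)/2)$, with constants independent of $t$. So $p=p^*$.

Now take $z=x_0$ and $r=\sqrt{n/t}$ in \eqref{eq:match}. This gives
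\[
a_n\tilde v(\sqrt n)=t^{p/2}\phi(x_0,t)(1+o_t(1)).
\]
As before, both sides converge to a common limit $\varkappa$. It is positive and finite because $a_nv(\sqrt n)\asymp1$. Parts (i) and (ii) follow with $u=\varkappa u_0$ and $\ell=\ell_0/\varkappa$.

For (iii), let $\mathcal M_t^z$ be the conditional law of $Z(t\,\cdot)/\sqrt t$, and again take $r=\sqrt{n/t}$. By \eqref{eq:forget}, the conditional laws of $\widehat X_n$ started from $x$ and from $x_r(z)$ are at distance $o_t(1)$. By Lemma~\ref{lem:conv} the second law converges to $\mathcal M_t^z$. So the conditional laws started from $x$ form a Cauchy sequence. Their limit $\mathcal M$ is also the limit of $\mathcal M_t^z$ as $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rwre}]
Assumptions (E), (I) and (M) are clear. Lawler \cite{La} proved that, for almost every environment, the rescaled walk started at $0$ converges to a Brownian motion with a deterministic non-degenerate covariance. So for each $k$ there is $r_k$ such that, with positive probability, the quenched law of the rescaled path is within $1/k$ of this limit for all $r\ge r_k$. Call a site $k$-good if the environment seen from it has this property. By the ergodic theorem, almost surely, for every $k$ and every rational box $Q$, the set $rQ$ contains a $k$-good site for all large $r$. A diagonal choice gives, for each $z$, a family $x_r(z)$ along which attraction holds.
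\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Consider chains that step from $x$ by $\pm e_1$ with probability $(1-\eta(x))/4$ each and by $\pm e_2$ with probability $(1+\eta(x))/4$ each, where $0\le\eta(x)\le1/2$. Let $y=e_1$. Then $V(y)>0$, since the chain can move along the axis. If $\eta(x)\to\eta$ at infinity, the chain is attracted to a Brownian motion with exponent $p_\eta$. Here $p_0=p$, and $p_\eta>p$ for $\eta>0$, because normalising the covariance narrows the wedge.

Let $\eta(x)=\eta_k$ for $L_{k-1}\le|x|<L_k$, where $L_0=0$. Given $L_1,\dots,L_{k-1}$, apply Theorem~\ref{thm:limit} to the chain with $\eta(x)=\eta_k$ for all $|x|\ge L_{k-1}$. For that chain $\pr_y(\tau>n)=n^{-p_{\eta_k}/2+o(1)}$. Choose $n_k$ very large and then $L_k>L_{k-1}+n_k+1$. The later choices do not affect $\pr_y(\tau>n_k)$. Letting $\eta_k$ alternate between $0$ and $1/2$ gives (a). With $\eta_k=2^{-k}$ we can arrange $n_k^{p/2}\pr_y(\tau>n_k)\to0$, which gives (b).

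For (c), start from the chain in (b) and its harmonic function $V$. Choose distinct integers $N_k\ge2$ with $V(y+N_ke_1)\ge2^kN_k^p$. Modify the chain at $y$ only: it jumps by $\pm N_ke_1$ with probability $2^{-k-2}N_k^{-p}$ each, and otherwise makes its old step. The new chain has a finite $p$th moment and the same limit, so $p^*=p$ by \eqref{eq:pstar}.

Let $U\ge0$ have polynomial growth and be harmonic for the new chain. The function $\psi(x)=\pr_x(T_{\{y\}}<\tau)$ is harmonic for the old chain off $y$, and strictly superharmonic at $y$. So $U+c\psi$ is harmonic for the old chain for some $c\in\R$. It is bounded below and $\tau<\infty$ almost surely, so it is non-negative. By Theorem~\ref{thm:main}(i), $U+c\psi=c'V$. If $c'>0$, then $\e_yU(X(1))=\infty$ for the new chain, which is impossible. So $U$ is bounded, and $U(x)\le C\pr_x(\tau>n)\to0$.
\end{proof}

\section{A version of the Krylov--Safonov estimate}\label{sec:KS}

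It remains to prove Lemma~\ref{lem:KS}. The estimate goes back to Krylov and Safonov \cite{KS}, and to Kuo and Trudinger \cite{KT} for bounded jumps. We adapt Savin's method of sliding paraboloids \cite{Sa}. Since the paraboloids are placed below a function that is non-negative on all of $S$, second moments suffice.

\begin{proof}[Proof of Lemma~\ref{lem:KS}]
\emph{Step 1: the smallest scale.} For every $R$ there is $C_R$ with the following property. If $\delta(x)\ge2C_R$, $g\ge0$, $a\ge0$, and $\e_wg(X(1))\le g(w)+a$ for $w\in B(x,C_R)$, then
\begin{equation}\label{eq:local}
\int_{B(x,R)}g\,d\nu\le C_R(g(x)+a).
\end{equation}
For the closed unit ball this follows from (I)(a), because $\e_x[g(X(k));k<\sigma]\le g(x)+ka$. The general case follows by iteration: a high convolution power of $\nu$ restricted to $\overline{B(0,1)}$ dominates a multiple of $\nu$ on $B(0,R)$.

\emph{Step 2: a measure estimate.} Let $f$ be $f_1$ or $f_2$. For $m\in\Z^d$, let $\bar f(m)$ be the $\nu$-integral of $f$ over the cell $m+[0,1)^d$. Let $\Delta\subset\Z^d$ be a cube of side at least $\rho/(2\sqrt d)$ whose cells lie in $B(z,\rho)$. Let $A_d\ge1$ be a dimensional constant, determined by Step 3, and put $L_d=8A_d+2$. We claim that there are $M\ge1$ and $c>0$ such that the following holds.

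\smallskip
$(*)$ \emph{Let $m\in\Delta$, $1\le r\le2\rho$ and $t>0$. If $f(x)\le t$ for some $x$ with $|x-m|\le A_dr$, then $\bar f\le Mt$ at no fewer than $cr^d$ lattice points of $B(m,r)$.}
\smallskip

For bounded $r$, \eqref{eq:local} gives $\bar f(m)\le Mt$, which suffices. Let $r$ be large. Apply Lemma~\ref{lem:int}(b) in $B(m,4A_dr)$ and optional stopping. This gives $x'\in B(m,r/10)$ with $f(x')\le t':=Ct$. Put $a=25t'/r^2$, and for $y\in\R^d$ with $|y-m|<r/10$ define
\[
F_y(w)=f(w)+a|w-y|^2,\qquad g_y=F_y-\inf_SF_y\ge0 .
\]
Then $\inf_SF_y\le F_y(x')\le2t'$. Choose $w_y\in S$ with $g_y(w_y)\le a$. We have $f(w_y)\le3t'$ and $|w_y-y|^2\le2r^2/25+1$, so $|w_y-m|\le r/2$. Let $m_y\in B(m,r)$ be the index of the cell containing $w_y$. By \eqref{eq:local}, $\bar f(m_y)\le Mt$.

For $w\in B(m,r)$ we have $|\mu(w)|\le C/r$. Hence
\[
\e_wg_y(X(1))-g_y(w)\le a(\Lambda+2|w-y||\mu(w)|)\le Ca .
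\]
By \eqref{eq:local}, the integral of $g_y$ over $\overline{B(m_y,1)}$ is at most $Ca$. If $m_y=m_{y'}$, the integral of $|g_y-g_{y'}|$ over this ball is therefore at most $Ca$. But $g_y-g_{y'}$ is affine with gradient $2a(y'-y)$, so $|y-y'|\le C$. The fibres of the map $y\mapsto m_y$ thus have bounded diameter. They cover a ball of radius $r/10$, so the map takes at least $cr^d$ values. This proves $(*)$.

\emph{Step 3: covering.} Suppose that $f(x)\le t$ for some $x\in B(z,\rho)$. Put
\[
D_j=\{m\in\Delta\colon\bar f(m)\le M^{j+1}t\}.
\]
By $(*)$, applied to a ball of radius comparable to $\rho$ at the centre of $\Delta$, the set $D_0$ is not empty.

For $m\in\Delta\setminus D_j$ let $r_m=\operatorname{dist}(m,D_j)\ge1$. Since $\Delta$ is a cube, there are $m'\in\Delta$ and $r'\in[1\vee c_dr_m,r_m]$ such that all lattice points of $B(m',r')$ lie in $\Delta\cap B(m,r_m)$. The cell of a point of $D_j$ nearest to $m$ contains a point $x'$ with $f(x')\le M^{j+1}t$. We have $|x'-m'|\le2r_m+\sqrt d\le A_dr'$ for a suitable $A_d$. By $(*)$, the ball $B(m,r_m)$ contains at least $cr_m^d$ points of $D_{j+1}\setminus D_j$.

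By Vitali's lemma, there is a disjoint subfamily of these balls whose threefold enlargements cover $\Delta\setminus D_j$. Hence $|D_{j+1}\setminus D_j|\ge c|\Delta\setminus D_j|$, and so $|\Delta\setminus D_j|\le(1-c)^j|\Delta|$. It follows that $\bar f\le C't$ on more than half of $\Delta$.

If each of $f_1$ and $f_2$ took a value at most $1/(3C')$ in $B(z,\rho)$, some $m\in\Delta$ would have $\bar f_1(m)+\bar f_2(m)\le2/3$. This contradicts $f_1+f_2\ge1$.
\end{proof}

\end{document}
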